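\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath,amsfonts,theorem,enumerate,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\X{\mathbb{X}}
\def\Dc{{\cal D}}
\def\Fc{{\cal F}}
\def\Uc{{\cal U}}
\def\Lip{\mathrm{Lip}}
\def\tr{\mathrm{tr}}
\def\eps{\varepsilon}
\def\ep{\hbox{ }\hfill$\Box$}
\allowdisplaybreaks

\begin{document}

\title{\small{\textbf{STRICT SOLUTIONS OF SEMILINEAR PATH-DEPENDENT EQUATIONS\\ WITH H\"OLDER DATA: THE CRITICAL EXPONENT}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The known existence theorems for strict (classical) solutions of path-dependent Kolmogorov equations require twice differentiable data, or a special dependence on the path. We consider semilinear equations whose drift, diffusion coefficient, generator and terminal condition are arbitrary functionals of H\"older class $\alpha$ on $L^p([-T,0];\R^d)\times\R^d$, $1\leq p<\infty$, with bounded drift and diffusion coefficient. We prove three results.
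1) If the equation is uniformly elliptic, there is a unique strict solution as soon as $\alpha>2p/(p+2)$. For $p=1$ this reads $\alpha>2/3$.
2) The exponent is optimal for every $p$: for $\alpha=2p/(p+2)$ even the path-dependent heat equation may have no strict solution. Without ellipticity the critical exponent is $2$.
3) For uniformly elliptic cylindrical data with $\alpha>1$, the time derivative and the horizontal derivative of Cosso and Russo exist separately. For general data only their sum can be expected to exist.

\vspace{4mm}

\noindent {\bf Keywords:} functional It\^o calculus; path-dependent partial differential equation; strict solutions; Schauder estimates; backward stochastic differential equations.

\vspace{4mm}

\noindent {\bf AMS 2020 subject classifications:} 60H10; 60H30; 35A09; 35B65; 35K58; 35R15.
\end{abstract}

\section{Introduction}

The functional It\^o calculus of Dupire \cite{dupire} and Cont and Fourni\'e \cite{contfournie} associates a \emph{path-dependent Kolmogorov equation} with a stochastic differential equation with memory. Its semilinear version is
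\[
\Dc\Uc+b\cdot D^V\Uc+\tfrac12\tr\big(\sigma\sigma^\top D^{VV}\Uc\big)+F(t,\eta,\Uc,\sigma^\top D^V\Uc) \ = \ 0,\qquad \Uc(T,\eta) \ = \ H(\eta),
\]
where $\Dc$ is Dupire's horizontal derivative, $D^V$ is the vertical derivative, and $b,\sigma,F,H$ depend on the path $\eta$. Smooth solutions, also called \emph{strict}, are hard to obtain, because the noise acts only on the present value of the path. Cosso and Russo \cite{CR} proved uniqueness in general. They proved existence for \emph{cylindrical} data, that is, functions of finitely many integrals of the path, of class $C^3$ in the semilinear case and $C^2$ in the linear one.

\vspace{1mm}

We drop the cylindrical structure and ask how much regularity is needed. We measure it in the space $E=L^p([-T,0];\R^d)\times\R^d$ of pairs (past, present), and we set
\[
\alpha_p \ := \ \frac{2p}{p+2},\qquad 1\leq p<\infty.
\]
The paper has three goals.
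\begin{enumerate}
\item To prove that, if $\sigma\sigma^\top$ is uniformly elliptic and the data are of H\"older class $\alpha>\alpha_p$ on $E$, then there is a unique strict solution (Theorem \ref{T:Main}). No regularity in time is required beyond continuity. For $p<2$ the data need not be differentiable, or even Lipschitz.
\item To show that existence fails for $\alpha=\alpha_p$, for every $p$ (Theorem \ref{T:Sharp}), and that without ellipticity the critical exponent is $2$ (Theorem \ref{T:Degenerate}).
\item To return to the formulation of \cite{CR}, in which $\Dc$ is split as $\partial_t+D^H$. For uniformly elliptic cylindrical data the splitting holds as soon as $\alpha>1$ (Proposition \ref{P:Cyl}). For general data it may fail, however smooth they are (Remark \ref{R:Split}).
\end{enumerate}

Let us describe earlier work. For non-cylindrical data, classical solutions were constructed by Peng and Wang \cite{PW} when the underlying process is a Brownian motion, and by Ji and Yang \cite{JY} and Tang and Zhang \cite{TZ} for path-dependent coefficients. In the Banach space approach they were constructed, for constant $\sigma$, by Flandoli and Zanco \cite{FZ}, Di Girolami and Russo \cite{DGR}, and Masiero, Orrieri, Tessitore and Zanco \cite{MOTZ}. These results require at least two derivatives of the data. Our Theorem \ref{T:Degenerate} is of the same nature, and its proof is a finite difference version of the method of Pardoux and Peng \cite{PP92}.

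Less is known about the effect of ellipticity. Rosestolato and \'Swi\k{e}ch \cite{RS} obtained a H\"older continuous \emph{first} derivative in the present variable for a class of linear equations with delay. Bouchard, Loeper and Tan \cite{BLT} showed that solutions inherit a H\"older continuous first vertical derivative from the data, and left open whether uniform ellipticity can regularize the solution. Smoothing is known for functionals of special form, see \cite{DGR,MT}. The closest result is due to Bouchard and Tan \cite{BT}. By the parametrix method they solve linear equations with H\"older coefficients which depend on the present value and on one integral of the past, under conditions on the integrator. To our knowledge, Theorem \ref{T:Main} is the first result giving a strict solution for general path dependence with fewer than two derivatives of the data. Together with Theorem \ref{T:Sharp}, it answers the question of \cite{BLT} for semilinear equations in the scale of $L^p$ norms.

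\vspace{1mm}

The exponent has a simple explanation. In time $r^2$ the present moves by $r$, and the past moves away from its flat extension by $r^{1+2/p}$ in $L^p$. A functional of class $\alpha$ feels this as an error $r^{\alpha(1+2/p)}$, which is negligible with respect to $r^2$ exactly when $\alpha>\alpha_p$. The difficulty is that the equation does not smooth in the past variable, so that the usual perturbation of the heat equation loses derivatives. For $p<2$ we instead couple two estimates: the H\"older norm in the past is bounded by the time integral of $\sup|D^{VV}\Uc|$, and a H\"older norm of $D^{VV}\Uc$ is bounded by the H\"older norm in the past. For $p\geq2$ the first order term in the past is not negligible. After freezing, however, its expectation is affine in the present, and third order differences remove it. Freezing the coefficients in space only goes back to Brandt \cite{brandt}, and absorbing a small multiple of the top order seminorm is a classical device of Schauder theory, see \cite{simon}. The exponent $\alpha_1=2/3$ also appears in the strong uniqueness theorem of Chaudru de Raynal \cite{chaudru} for degenerate diffusions.

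Our hypotheses do not contain all the earlier ones. We assume that $b$ and $\sigma$ are bounded and that $F$ and $H$ grow at most linearly, whereas \cite{CR} allows linear and polynomial growth, respectively. For the special coefficients of \cite{BT}, exponents below $2/3$ are admissible. Pointwise delays are not continuous on $E$ and are excluded, and we do not treat fully nonlinear equations.

\vspace{1mm}

Section \ref{S2} collects the tools: H\"older classes in subsection \ref{S21}, and the state space and It\^o's formula in subsection \ref{S22}. Section \ref{S3} is devoted to the Kolmogorov equation. After the framework (subsection \ref{S31}), we treat uniqueness and smooth data (subsection \ref{S32}), H\"older data (subsection \ref{S33}), optimality (subsection \ref{S34}) and the cylindrical case (subsection \ref{S35}).

\section{Functional It\^o calculus: an $L^p$ approach}
\label{S2}

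\subsection{Background: H\"older classes and finite differences}
\label{S21}

\begin{Definition}
Let $V$ be a Banach space, $\alpha>0$, and $k$ the integer with $k<\alpha\leq k+1$. A map $\varphi$ from $V$ to a Euclidean space is of class $\Lip^\alpha(V)$ \textbf{with constant $K$} if it is $k$ times Fr\'echet differentiable, its derivatives of orders $1,\ldots,k$ are bounded by $K$, and
\[
\|D^k\varphi(v)-D^k\varphi(v')\| \ \leq \ K\|v-v'\|^{\alpha-k}\qquad\text{whenever }\|v-v'\|\leq1.
\]
\end{Definition}

These classes decrease as $\alpha$ increases. Their elements need not be bounded, but they grow at most linearly. The class $\Lip^1$ consists of the Lipschitz maps.

For a finite sequence $(v_j)$ we write $\Delta v_j=v_{j+1}-v_j$. For a function $\varphi$ we write $\Delta_\zeta\varphi(v)=\varphi(v+\zeta)-\varphi(v)$. Iterated differences are denoted by $\Delta^k$ and $\Delta^k_\zeta$.

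\begin{Lemma}
\label{L:Diff}
Let $v_0,v_1,\ldots$ be three points of $V$ in \textup{(i)}, four in \textup{(ii)}. Set $\delta_k=\max_j\|\Delta^kv_j\|$ and $\varphi_j=\varphi(v_j)$.
\begin{enumerate}
\item[\textup{(i)}] If $\varphi\in\Lip^\alpha(V)$, $1<\alpha\leq2$, then $|\Delta^2\varphi_0|\leq CK(\delta_2+\delta_1^\alpha)$.
\item[\textup{(ii)}] If $\varphi\in\Lip^\alpha(V)$, $2<\alpha<3$, then $|\Delta^3\varphi_0|\leq CK(\delta_3+\delta_1\delta_2+\delta_1^\alpha)$.
\item[\textup{(iii)}] Let $1<\alpha\leq2$. If $\varphi\colon V\to\R$ is $K$-Lipschitz and $|\Delta^2_\zeta\varphi(v)|\leq K\|\zeta\|^\alpha$ for all $v,\zeta$, then $\varphi\in\Lip^\alpha(V)$ with constant $CK$.
\end{enumerate}
Here $C$ depends only on $\alpha$.
\end{Lemma}
\textbf{Proof.}
For (i), expand $\varphi$ to first order at $v_1$. For (ii), expand it to second order at $v_0$. The remainders are $O(K\delta_1^\alpha)$ and the linear term gives $D\varphi(v_0)\Delta^3v_0$. In the quadratic term write $v_j-v_0=j\Delta v_0+e_j$, with $\|e_j\|\leq3\delta_2\leq6\delta_1$. Since the third difference of $j\mapsto j^2$ vanishes, this term gives $O(K\delta_1\delta_2)$.

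For (iii), let $d_n(\zeta)=2^n(\varphi(v+2^{-n}\zeta)-\varphi(v))$. Then $|d_n(\zeta)-d_{n+1}(\zeta)|\leq K2^{n(1-\alpha)}\|\zeta\|^\alpha$. Hence $d_n$ converges to a $K$-Lipschitz map $d$, with $d(0)=0$ and
\[
|\varphi(v+\zeta)-\varphi(v)-d(\zeta)| \ \leq \ CK\|\zeta\|^\alpha.
\]
The bound on second differences gives $d(\zeta)+d(\zeta')=2d((\zeta+\zeta')/2)$, so $d$ is linear and $d=D\varphi(v)$. Finally, expand $\varphi(v'+\zeta)-\varphi(v')$ both at $v$ and at $v'$, with $\|\zeta\|=\|v-v'\|$. This gives $\|D\varphi(v)-D\varphi(v')\|\leq CK\|v-v'\|^{\alpha-1}$.
\ep

\vspace{3mm}

For $v\colon\R^d\to\R$ and a non-integer $s\in\,]0,3[$, let $[v]_s$ be the global H\"older seminorm of exponent $s-\lfloor s\rfloor$ of $D^{\lfloor s\rfloor}v$. We use the classical characterization of H\"older spaces by differences, see \cite{triebel}. If $v$ is continuous and $v(x)=o(|x|^s)$ at infinity, then
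\begin{equation}
\label{Zyg}
[v]_s \ \leq \ C\sup_{x\in\R^d,\,h\neq0}\frac{|\Delta_h^3v(x)|}{|h|^s}.
\end{equation}
In particular, $v$ is of class $C^{\lfloor s\rfloor}$ when the right-hand side is finite. (This homogeneous form follows from the usual one on a ball, which has the additional term $\sup|v|$, by dilating the ball.) We also use two consequences of Taylor's formula. For $\rho>0$ and $0<\eps<1$,
\begin{align}
\rho|Dv(x)|+\rho^2|D^2v(x)| \ &\leq \ C\Big(\rho^{2+\eps}[v]_{2+\eps}+\sup_{|x'-x|\leq\rho}|v(x')-v(x)|\Big), \label{Int2}\\
\rho|Dv(x)| \ &\leq \ C\Big(\rho^2\,\mathrm{Lip}(Dv)+\sup_{|x'-x|\leq\rho}|v(x')|\Big), \label{Int1}
\end{align}
where $\mathrm{Lip}(Dv)$ is the Lipschitz constant of $Dv$.

\subsection{The space $E$, functional derivatives and It\^o's formula}
\label{S22}

Fix $T>0$ and $1\leq p<\infty$. The state space is
\[
E \ := \ L^p([-T,0];\R^d)\times\R^d,\qquad \|\xi\| \ := \ \|\gamma\|_p+|x|\quad\text{for }\xi=(\gamma,x).
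\]
We call $\gamma$ the \emph{past} and $x$ the \emph{present}. A bounded Borel path $\eta$ on $[-T,0]$ is identified with $(\eta,\eta(0))\in E$.

For $0\leq t\leq s\leq T$ and a bounded Borel function $w\colon[t,s]\to\R^d$, define the concatenation
\[
(\gamma\otimes_{t,s}w)(\theta) \ := \
\begin{cases}
\gamma(\theta+s-t), & -T\leq\theta<t-s,\\
w(s+\theta), & t-s\leq\theta\leq0.
\end{cases}
\]
It is linear in $(\gamma,w)$, and
\begin{equation}
\label{Conc}
\|\gamma\otimes_{t,s}w\|_p \ \leq \ \|\gamma\|_p+(s-t)^{1/p}\sup_{[t,s]}|w|.
\end{equation}
If $X$ is a continuous process on $[t,T]$, its \textbf{window process with past $\gamma$} is the continuous $E$-valued process $\X_s:=(\gamma\otimes_{t,s}X,X_s)$. The \textbf{flat extension} of $\xi=(\gamma,x)$ is $S_h\xi:=(\gamma\otimes_{0,h}x,x)$, $0\leq h\leq T$, where $x$ is seen as a constant path. The operators $S_h$ have the semigroup property, and $(h,\xi)\mapsto S_h\xi$ is continuous.

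\begin{Definition}
Let $\Uc\colon[0,T]\times E\to\R$. The \textbf{vertical derivatives} $D^V\Uc$ and $D^{VV}\Uc$ are the gradient and the Hessian of $\Uc(t,\gamma,x)$ with respect to $x$. \textbf{Dupire's horizontal derivative} is
\[
\Dc\Uc(t,\xi) \ := \ \lim_{h\to0^+}\frac{\Uc(t+h,S_h\xi)-\Uc(t,\xi)}{h}.
\]
We write $\Uc\in C^{1,2}$ if $\Uc$ is continuous on $[0,T]\times E$, and $\Dc\Uc$, $D^V\Uc$, $D^{VV}\Uc$ exist and are continuous on $[0,T[\,\times E$.
\end{Definition}

If $\Uc\in C^{1,2}$, the function $h\mapsto\Uc(t+h,S_h\xi)$ is continuous and has a continuous right derivative on $[0,T-t[$, so it is of class $C^1$ there. The next result is the functional It\^o formula of \cite{dupire,contfournie}. We recall its short proof in our setting.

\begin{Proposition}
\label{P:Ito}
Let $\Uc\in C^{1,2}$. Let $dX_s=\hat b_s\,ds+\hat\sigma_s\,dW_s$ on $[t,T]$, where $W$ is a Brownian motion and $\hat b,\hat\sigma$ are bounded and progressively measurable. Let $\X$ be the window process of $X$ with past $\gamma$. Then, on $[t,T[$,
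\[
d\,\Uc(s,\X_s) \ = \ \Big(\Dc\Uc+\hat b_s\cdot D^V\Uc+\tfrac12\tr\big(\hat\sigma_s\hat\sigma_s^\top D^{VV}\Uc\big)\Big)(s,\X_s)\,ds+\hat\sigma_s^\top D^V\Uc(s,\X_s)\cdot dW_s.
\]
\end{Proposition}
\textbf{Proof.}
Take a partition $t=t_0<\cdots<t_n=s<T$. Let $X^\pi=X_{t_i}$ on $[t_i,t_{i+1}[$ and $\Gamma_i=\gamma\otimes_{t,t_i}X^\pi$. Then $\Uc(t_{i+1},\Gamma_{i+1},X_{t_{i+1}})-\Uc(t_i,\Gamma_i,X_{t_i})$ equals
\[
\int_{t_i}^{t_{i+1}}\Dc\Uc\big(r,S_{r-t_i}(\Gamma_i,X_{t_i})\big)dr+\Big[\Uc(t_{i+1},\Gamma_{i+1},X_{t_{i+1}})-\Uc(t_{i+1},\Gamma_{i+1},X_{t_i})\Big].
\]
Since $\Gamma_{i+1}$ is known at time $t_i$, the classical It\^o formula applies to the bracket. Sum over $i$ and let the mesh go to zero. Almost surely, the points at which the derivatives are evaluated converge, uniformly in $r$, to the compact curve $r\mapsto(r,\X_r)$. Hence the integrands converge uniformly, and all the integrals converge in probability.
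\ep

\section{Path-dependent SDE and Kolmogorov equation}
\label{S3}

\subsection{The framework}
\label{S31}

The data are continuous maps $b\colon[0,T]\times E\to\R^d$, $\sigma\colon[0,T]\times E\to\R^{d\times m}$, $F\colon[0,T]\times E\times\R\times\R^m\to\R$ and $H\colon E\to\R$. We set $a=\sigma\sigma^\top$ and consider the following assumptions.

\begin{itemize}
\item[$\mathbf{(H_\alpha)}$] There is a constant $K$ such that $|b|+|\sigma|\leq K$ and $F$ is $K$-Lipschitz in its last two variables $(y,z)$. Moreover, for every $t$, the maps $b(t,\cdot)$, $\sigma(t,\cdot)$, $H$ are of class $\Lip^\alpha(E)$, and $F(t,\cdot)$ is of class $\Lip^\alpha(E\times\R\times\R^m)$, all with constant $K$.
\item[\textbf{(E)}] There is $\lambda>0$ such that $a(t,\xi)\geq\lambda I$ for all $(t,\xi)$.
\end{itemize}
We study the equation
\begin{equation}
\label{Kolm}
\begin{cases}
\Dc\Uc+b\cdot D^V\Uc+\frac12\tr(aD^{VV}\Uc)+F(t,\xi,\Uc,\sigma^\top D^V\Uc) \ = \ 0, & (t,\xi)\in[0,T[\,\times E,\\
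\Uc(T,\xi) \ = \ H(\xi), & \xi\in E.
\end{cases}
\end{equation}
It is related to the forward-backward system
\begin{align}
X_s \ &= \ x+\int_t^sb(r,\X_r)\,dr+\int_t^s\sigma(r,\X_r)\,dW_r, \label{SDE}\\
Y_s \ &= \ H(\X_T)+\int_s^TF(r,\X_r,Y_r,Z_r)\,dr-\int_s^TZ_r\cdot dW_r, \label{BSDE}
\end{align}
for $t\leq s\leq T$. Here $\xi=(\gamma,x)$, $W$ is an $m$-dimensional Brownian motion, and $\X$ is the window process of $X$ with past $\gamma$. The coefficients of \eqref{SDE} are bounded and continuous functionals of the path, so a weak solution exists, see Theorem IV.2.2 in \cite{IW}.

For $q\geq2$ let $\|Y\|_{\S^q}=\|\sup_s|Y_s|\,\|_{L^q(\Omega)}$ and $\|Z\|_{\H^q}=\|(\int_t^T|Z_s|^2ds)^{1/2}\|_{L^q(\Omega)}$. We shall often use the following estimate, see Proposition 3.2 in \cite{BDHPS}. Suppose that $(Y,Z)\in\S^q\times\H^q$ satisfies $dY_s=-f_s\,ds+Z_s\cdot dW_s$, with $|f_s|\leq f^0_s+K(|Y_s|+|Z_s|)$ and $f^0\geq0$. Then
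\begin{equation}
\label{Apriori}
\|Y\|_{\S^q}+\|Z\|_{\H^q} \ \leq \ C(q,K,T)\,\Big\||Y_T|+\int_t^Tf^0_s\,ds\Big\|_{L^q(\Omega)}.
\end{equation}
Its proof uses only It\^o's formula and the Burkholder--Davis--Gundy inequality, so it holds in any filtration for which $W$ is a Brownian motion.

Below, $C$ denotes a constant depending only on $K,T,p,\alpha,d,m$, on $\lambda$ when \textbf{(E)} is assumed, and on the order of the moments involved. In bounds containing the factor $1+\|\xi\|$ it may also depend on $|H(0)|+\sup_t|F(t,0,0,0)|$. Any further dependence is indicated by a subscript.

\subsection{Strict solutions: uniqueness and smooth data}
\label{S32}

\begin{Definition}
A \textbf{strict solution} of \eqref{Kolm} is a map $\Uc\in C^{1,2}$ satisfying \eqref{Kolm}.
\end{Definition}

Uniqueness is obtained as in Theorem 3.4 of \cite{CR}, using weak solutions of \eqref{SDE}.

\begin{Proposition}
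\label{P:Uniq}
Assume $\mathbf{(H_\alpha)}$ for some $\alpha>0$. Let $\Uc$ be a strict solution with polynomial growth, and let $X$ be a weak solution of \eqref{SDE}. Then $Y_s=\Uc(s,\X_s)$ and $Z_s=(\sigma^\top D^V\Uc)(s,\X_s)$ solve \eqref{BSDE} in $\S^2\times\H^2$. There is at most one strict solution with polynomial growth.
\end{Proposition}
\textbf{Proof.}
By Proposition \ref{P:Ito}, $dY_s=-F(s,\X_s,Y_s,Z_s)ds+Z_s\cdot dW_s$ on $[t,T[$. Since $b$ and $\sigma$ are bounded, $Y\in\S^2$. Apply \eqref{Apriori} to the pair stopped at stopping times $T_n<T$ which increase to $T$ and make $\int_t^{T_n}|Z_s|^2ds$ bounded. Letting $n\to\infty$ gives $Z\in\H^2$, and \eqref{BSDE} follows. Given two strict solutions, apply \eqref{Apriori}, with $f^0=0$, to the difference of the two pairs built on the same $X$. The two solutions then agree at $(t,\xi)$.
\ep

\vspace{3mm}

Suppose now that $\mathbf{(H_\alpha)}$ holds with $\alpha>1$. The data are then Lipschitz, so \eqref{SDE} has a unique strong solution, and \eqref{BSDE} has a unique solution in the Brownian filtration \cite{PP90}. We set
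\[
u(t,\xi) \ := \ Y_t^{t,\xi}.
\]
This is a deterministic function, and $|u(t,\xi)|\leq C(1+\|\xi\|)$ by \eqref{Apriori}. The next theorem does not assume \textbf{(E)}.

\begin{Theorem}
\label{T:Degenerate}
Assume $\mathbf{(H_\alpha)}$ with $1<\alpha<3$.
\begin{enumerate}
\item[\textup{(i)}] The function $u$ is continuous, and $u(t,\cdot)\in\Lip^{\alpha\wedge2}(E)$ with constant $C$.
\item[\textup{(ii)}] If $\alpha>2$, then $u$ is a strict solution of \eqref{Kolm}, and $|D^Vu|+|D^{VV}u|+[u(t,\gamma,\cdot)]_\alpha\leq C$.
\end{enumerate}
For $\alpha=2$ there may be no strict solution with polynomial growth.
\end{Theorem}
\textbf{Proof.}
Fix $t$, $\xi$ and $\zeta\in E$ with $\delta:=\|\zeta\|\leq1$. For $j=0,\ldots,3$ let $\Theta_j=(\X^j,Y^j,Z^j)$ be the solution starting from $(t,\xi+j\zeta)$. For such triples set
\[
\|\Theta\|_{(q)} \ := \ \big\|\sup_s\|\X_s\|\,\big\|_{L^q(\Omega)}+\|Y\|_{\S^q}+\|Z\|_{\H^q},\qquad q\geq2.
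\]
Differences are taken in $j$. By linearity $\Delta^k\X$ is the window process of $\Delta^kX$, and for $k\geq2$ it starts from $0\in E$.

\vspace{1mm}

\noindent\emph{Step 1. First differences and continuity.} By \eqref{Conc}, the Burkholder--Davis--Gundy inequality, Gronwall's lemma and \eqref{Apriori}, we have $\|\Delta\Theta_j\|_{(q)}\leq C\delta$ for every $q\geq2$. So $u(t,\cdot)$ is $C$-Lipschitz. As usual, uniqueness and the approximation of $\X_s$ by simple random variables give the flow property $Y_s^{t,\xi}=u(s,\X_s^{t,\xi})$. In particular,
\begin{equation}
\label{Flow}
u(t,\xi) \ = \ \E\Big[u(t+h,\X_{t+h})+\int_t^{t+h}F(s,\X_s,Y_s,Z_s)\,ds\Big].
\end{equation}
Since $\E\|\X_{t+h}-S_h\xi\|\leq C\sqrt h$, this gives $|u(t+h,S_h\xi)-u(t,\xi)|\leq C(1+\|\xi\|)\sqrt h$. Together with the Lipschitz bound and the continuity of $S$, it shows that $u$ is continuous.

\vspace{1mm}

\noindent\emph{Step 2. Second differences.} Let $\alpha'=\alpha\wedge2$. Apply Lemma \ref{L:Diff}(i) to $b$ and $\sigma$. By Step 1 and Gronwall's lemma, $\sup_s\|\Delta^2\X^j_s\|$ has $L^q$ norm at most $C\delta^{\alpha'}$. Next apply it to $H$ and $F$. The pair $(\Delta^2Y^j,\Delta^2Z^j)$ then satisfies the hypothesis of \eqref{Apriori}, with $K$ replaced by $C$ and
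\[
|\Delta^2Y^j_T|+\int_t^Tf^0_s\,ds \ \leq \ C\sup_s\|\Delta^2\X^j_s\|+C\sum_{i=0}^2\Big(\sup_s\|\Delta\X^i_s\|^{\alpha'}+\sup_s|\Delta Y^i_s|^{\alpha'}+\int_t^T|\Delta Z^i_s|^{\alpha'}ds\Big).
\]
Since $\alpha'\leq2$, the last integral is at most $C(\int_t^T|\Delta Z^i_s|^2ds)^{\alpha'/2}$. Hence $\|\Delta^2\Theta_j\|_{(q)}\leq C\delta^{\alpha'}$, and so $|\Delta^2_\zeta u(t,\xi)|\leq C\|\zeta\|^{\alpha'}$. For $\|\zeta\|>1$ the same bound follows from Step 1. Lemma \ref{L:Diff}(iii) now gives (i).

\vspace{1mm}

\noindent\emph{Step 3. Identification of $Z$.} From now on $\alpha>2$. By (i), the derivative of $u(t,\cdot)$ is bounded and Lipschitz, and by \eqref{Int1} the map $D^Vu$ is jointly continuous. Write
\[
\X_{s+h} \ = \ S_h\X_s+(g_h,\chi_h),\qquad g_h=0\otimes_{s,s+h}(X-X_s),\qquad\chi_h=X_{s+h}-X_s.
\]
In every $L^q(\Omega)$ we have $|\chi_h|=O(h^{1/2})$ and, by \eqref{Conc}, $\|g_h\|_p=O(h^{1/2+1/p})$. Moreover,
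\[
Y_{s+h} \ = \ u(s+h,S_h\X_s)+D^Vu(s+h,S_h\X_s)\cdot\chi_h+O(\|g_h\|_p+|\chi_h|^2).
\]
Therefore $h^{-1}\E[Y_{s+h}(W_{s+h}-W_s)\,|\,\Fc_s]$ converges in $L^1$ to $(\sigma^\top D^Vu)(s,\X_s)$ as $h\to0^+$. By \eqref{BSDE} and Lebesgue's differentiation theorem, it also converges to $Z_s$ for a.e.\ $s$. Thus
\[
Z_s \ = \ (\sigma^\top D^Vu)(s,\X_s).
\]
Both factors are bounded and Lipschitz on $E$, so $|\Delta Z^j_s|\leq C\|\Delta\X^j_s\|$.

\vspace{1mm}

\noindent\emph{Step 4. Third differences.} Let $\delta_k(s)=\max_j\|\Delta^k\Theta_j(s)\|$. By Steps 1 and 3, $\sup_s\delta_1(s)=O(\delta)$ in every $L^q$. By Step 2, $\sup_s\|\Delta^2\X^j_s\|$ and $\int_t^T\delta_2(s)ds$ are $O(\delta^2)$ in every $L^q$. Repeating Step 2 with Lemma \ref{L:Diff}(ii), we get $\|\Delta^3\Theta_0\|_{(q)}\leq C(\delta^3+\delta^\alpha)$. Hence $|\Delta^3_\zeta u(t,\xi)|\leq C\|\zeta\|^\alpha$ for all $\zeta$, and \eqref{Zyg} gives $[u(t,\gamma,\cdot)]_\alpha\leq C$. The Hessian $D^{VV}u$ is bounded by (i), and it is jointly continuous by \eqref{Int2}.

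\vspace{1mm}

\noindent\emph{Step 5. The equation.} Take $s=t$ in the notation of Step 3, and let $D_\gamma u$ be the Fr\'echet derivative with respect to the past. Then
\[
u(t+h,\X_{t+h}) \ = \ u\big(t+h,S_h\xi+(0,\chi_h)\big)+D_\gamma u(t+h,S_h\xi)g_h+O\big(\|g_h\|_p(\|g_h\|_p+|\chi_h|)\big).
\]
Since $b$ is bounded, $\|\E g_h\|_p=O(h^{1+1/p})$. So the last two terms have expectation $O(h^{1+1/p})$. By Taylor's formula and Step 4, the first one has expectation
\[
u(t+h,S_h\xi)+h\big(b\cdot D^Vu+\tfrac12\tr(aD^{VV}u)\big)(t,\xi)+o(h).
\]
By Step 3, the integral in \eqref{Flow} has expectation $hF(t,\xi,u,\sigma^\top D^Vu)+o(h)$. Thus $\Dc u(t,\xi)$ exists and \eqref{Kolm} holds. The equation shows that $\Dc u$ is continuous. This proves (ii).

\vspace{1mm}

Finally, take $b=0$, $\sigma=0$, $F=0$ and $H(\gamma,x)=\varphi(x)$, where $\varphi\in\Lip^2(\R^d)$ is not of class $C^2$. By Proposition \ref{P:Uniq} the only candidate is $\Uc=H$, which is not in $C^{1,2}$.
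\ep

\subsection{Strict solutions: H\"older data}
\label{S33}

We now state the main result.

\begin{Theorem}
\label{T:Main}
Let $1\leq p<\infty$, and assume \textup{\textbf{(E)}} and $\mathbf{(H_\alpha)}$ with
\[
\alpha \ > \ \frac{2p}{p+2}.
\]
Then equation \eqref{Kolm} has a strict solution $\Uc$ with linear growth, and it is the only strict solution with polynomial growth. Moreover, there is $\eps\in\,]0,1/2[$ such that, on $[0,T[\,\times E$,
\begin{equation}
\label{MainEst}
(T-t)^{\frac14}|D^V\Uc|+(T-t)^{\frac34}|D^{VV}\Uc|+(T-t)^{\frac34+\frac\eps2}[\Uc(t,\gamma,\cdot)]_{2+\eps} \ \leq \ C.
\end{equation}
\end{Theorem}

Throughout this subsection we set
\[
\kappa \ := \ 1+\frac2p,\qquad\beta \ := \ \frac12,\qquad\varpi(\delta) \ := \ \delta^\beta+\delta,\qquad\tau \ = \ \tau(t) \ := \ \sqrt{T-t}.
\]
The hypothesis on $\alpha$ reads $\kappa\alpha>2$. Decreasing $\alpha$, we may assume that
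\begin{equation}
\label{alpha}
0 \ < \ \eps \ := \ \kappa\alpha-2 \ < \ \min\Big(\beta,\frac2p\Big),\qquad\alpha<1\text{ if }p<2,\qquad1<\alpha<2\text{ if }p\geq2.
\end{equation}
Since $\alpha>2/3>\beta$, the increments of $b,\sigma,a,F,H$ between two points $\xi,\xi'$ are bounded by $C\varpi(\|\xi-\xi'\|)$. The core of the proof is the following a priori estimate.

\begin{Proposition}
\label{P:Apriori}
Assume \textup{\textbf{(E)}}, $\mathbf{(H_\alpha)}$ and \eqref{alpha}. Suppose that the data also satisfy $\mathbf{(H_{2+\eps})}$ with some constant $K'$, and let $u$ be the strict solution of Theorem \ref{T:Degenerate}. Then $u$ satisfies \eqref{MainEst}, and
\begin{equation}
\label{Holder}
|u(t,\xi)-u(t,\xi')| \ \leq \ C\|\xi-\xi'\|^\beta\qquad\text{whenever }\|\xi-\xi'\|\leq1,
\end{equation}
with constants independent of $K'$.
\end{Proposition}
\textbf{Proof.}
Define
\[
M(t):=\sup_\gamma[u(t,\gamma,\cdot)]_{2+\eps},\qquad N:=\sup_{t<T}\tau^{2+\eps-\beta}M(t),
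\]
\[
Q:=1+\sup_{t<T,\ \xi\in E}\big(\tau^{1-\beta}|D^Vu|+\tau^{2-\beta}|D^{VV}u|\big).
\]
These quantities are finite by Theorem \ref{T:Degenerate}. We have to bound $N$ and $Q$ independently of $K'$.

\vspace{1mm}

\noindent\emph{Step 1. Interpolation.} Let $X$ and $X'$ solve \eqref{SDE} starting from $(\gamma,x)$ and $(\gamma,x')$ at time $t$. Since $b$ and $\sigma$ are bounded, $\sup_s\|\X_s-\X'_s\|$ has $L^2$ norm at most $C(|x-x'|+\tau)$. Applying \eqref{Apriori} to the difference of the two backward equations, we obtain
\begin{equation}
\label{Rough}
|u(t,\gamma,x)-u(t,\gamma,x')| \ \leq \ C\varpi(|x-x'|+\tau).
\end{equation}
Then \eqref{Int2} with $\rho=\nu\tau$ gives
\begin{equation}
\label{QN}
Q \ \leq \ C(\nu^\eps N+\nu^{-2})\qquad\text{for all }\nu\in\,]0,1].
\end{equation}

\noindent\emph{Step 2. Regularity in the past, for $p<2$.} We claim that
\begin{equation}
\label{Past1}
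|u(t,\gamma+g,x)-u(t,\gamma,x)| \ \leq \ CQ\big(\|g\|_p^\alpha+\|g\|_p\big),\qquad g\in L^p.
\end{equation}
By subdividing $g$, it is enough to consider $\|g\|_p\leq1$. Let $(\X,Y,Z)$ solve \eqref{SDE}--\eqref{BSDE} starting from $(t,\gamma,x)$. Let $\X'$ be the window process of the \emph{same} process $X$, with past $\gamma+g$. Then $\X_s$ and $\X'_s$ have the same present, and $\|\X_s-\X'_s\|\leq\|g\|_p$. Set
\[
Y'_s \ = \ u(s,\X'_s),\qquad Z'_s \ = \ \sigma(s,\X_s)^\top D^Vu(s,\X'_s).
\]
By Proposition \ref{P:Ito} and \eqref{Kolm}, $dY'_s=-f_s\,ds+Z'_s\cdot dW_s$, where
\begin{align*}
f_s \ &= \ F\big(s,\X'_s,Y'_s,(\sigma^\top D^Vu)(s,\X'_s)\big)+\big(b(s,\X'_s)-b(s,\X_s)\big)\cdot D^Vu(s,\X'_s)\\
&\quad \ +\tfrac12\tr\big[\big(a(s,\X'_s)-a(s,\X_s)\big)D^{VV}u(s,\X'_s)\big].
\end{align*}
Hence $|f_s-F(s,\X_s,Y'_s,Z'_s)|\leq CQ\|g\|_p^\alpha(T-s)^{\beta/2-1}$, which is integrable in $s$. Also $|Y'_T-Y_T|\leq K\|g\|_p^\alpha$. Estimate \eqref{Apriori}, applied to $Y'-Y$, gives \eqref{Past1}.

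\vspace{1mm}

\noindent\emph{Step 3. Regularity in the past, for $p\geq2$.} Now $1<\alpha<2$. Theorem \ref{T:Degenerate}(i), applied with the constant $K$ of $\mathbf{(H_\alpha)}$, gives
\begin{equation}
\label{Past2}
\|D_\gamma u\|\leq C,\qquad|u(t,\gamma+g,x)-u(t,\gamma,x)-D_\gamma u(t,\gamma,x)g| \ \leq \ C\|g\|_p^\alpha.
\end{equation}
Let $\omega:=\kappa(\alpha-1)=1+\eps-2/p$. By \eqref{alpha} and $p\geq2$, we have $0<\omega<1$. We claim that, for every $\mu>0$,
\begin{equation}
\label{Mixed}
\|D_\gamma u(t,\gamma,x)-D_\gamma u(t,\gamma,x')\| \ \leq \ C\big(\mu M(t)+\mu^{1-\alpha}\big)|x-x'|^\omega.
\end{equation}
Indeed, let $\|g\|_p=1$ and $w(x)=D_\gamma u(t,\gamma,x)g$, a bounded continuous function. By \eqref{Past2}, for every $\delta>0$,
\[
w(x) \ = \ \delta^{-1}\big(u(t,\gamma+\delta g,x)-u(t,\gamma,x)\big)+O(\delta^{\alpha-1}).
\]
Therefore $|\Delta^3_hw|\leq C(\delta^{-1}M(t)|h|^{2+\eps}+\delta^{\alpha-1})$. We choose $\delta=|h|^\kappa/\mu$ and note that $2+\eps-\kappa=\omega$. This gives $|\Delta^3_hw|\leq C(\mu M(t)+\mu^{1-\alpha})|h|^\omega$, and \eqref{Mixed} follows from \eqref{Zyg}.

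\vspace{1mm}

\noindent\emph{Step 4. Freezing the coefficients.} Fix $t<T$, $\xi=(\gamma,x_0)$ and $h\in\R^d\setminus\{0\}$. Let $R\geq3$ be a constant to be chosen, and set $r=R|h|$. We want to estimate
\[
\Delta \ := \ \Delta^3_h\,u(t,\gamma,\cdot)(x_0).
\]
If $r>\tau/2$, then \eqref{Rough} gives
\begin{equation}
\label{Large}
|\Delta| \ \leq \ C_R\,\varpi(|h|) \ \leq \ C_R\,|h|^{2+\eps}\tau^{\beta-2-\eps}.
\end{equation}
Suppose now that $r\leq\tau/2$, and let $t_1=t+r^2$. For $s\in[t,t_1]$ we have $\tau/2\leq\tau(s)\leq\tau$. We shall use freely that $r\leq\tau\leq\sqrt T$. Set
\[
\xi_s=(\gamma_s,x_0):=S_{s-t}\xi,\qquad B_s:=\int_t^s\sigma(s',\xi_{s'})\,dW_{s'},\qquad\Xi:=1+\frac1r\sup_{[t,t_1]}|B|.
\]
The integrand of $B$ is deterministic, so $B$ is Gaussian. Moreover $\E[\Xi^2]\leq C$. For $|x-x_0|\leq r$, the window process of $x+B$ with past $\gamma$ is
\[
\X^x_s \ = \ (\gamma_s+g^x_s,\ x+B_s),\qquad g^x_s \ := \ 0\otimes_{t,s}(x-x_0+B).
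\]
By \eqref{Conc},
\begin{equation}
\label{Size}
|x+B_s-x_0| \ \leq \ \Xi r,\qquad\|g^x_s\|_p \ \leq \ \Xi r^\kappa.
\end{equation}
Let $G=b\cdot D^Vu+F(\cdot,\cdot,u,\sigma^\top D^Vu)$. Proposition \ref{P:Ito} and \eqref{Kolm} give
\begin{equation}
\label{Frozen}
u(t,\gamma,x) \ = \ \E\,u(t_1,\X^x_{t_1})+\E\int_t^{t_1}\Big(G(s,\X^x_s)+\tfrac12\tr\big[\big(a(s,\X^x_s)-a(s,\xi_s)\big)D^{VV}u(s,\X^x_s)\big]\Big)ds.
\end{equation}

Consider first the integral. By \eqref{Size}, the increments of the data between $\xi_s$ and $\X^x_s$ are at most $C\Xi r^\beta\leq C\Xi r^\eps$. Next, let $w=u(s,\gamma_s+g^x_s,\cdot)-u(s,\gamma_s,\cdot)$. By \eqref{Past1} if $p<2$, and by \eqref{Past2} and $\kappa>1+\eps$ if $p\geq2$, we have $\sup|w|\leq CQ\Xi r^{1+\eps}$. Then \eqref{Int1} with $\rho=r$ gives
\[
\sup|Dw| \ \leq \ CQ(r\tau^{\beta-2}+\Xi r^\eps).
\]
Adding the increments in the present variable, which are controlled by $Q$, we get
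\[
|u(s,\X^x_s)-u(s,\xi_s)|+|D^Vu(s,\X^x_s)-D^Vu(s,\xi_s)| \ \leq \ CQ\,\Xi\,r^\eps\tau^{\beta-2}.
\]
Thus the integrand in \eqref{Frozen} differs from $G(s,\xi_s)$ by at most $CQ\Xi r^\eps\tau^{\beta-2}$. Put
\[
e \ := \ r^{2+\eps}\tau^{\beta-2-\eps},
\]
so that $r^{2+\eps}\tau^{\beta-2}+r^{2+\eps}\leq Ce$. The second term in \eqref{Frozen} is therefore equal to a quantity independent of $x$, plus an error bounded by $CQe$.

Consider now the first term in \eqref{Frozen}, and let $v=u(t_1,\gamma_{t_1},\cdot)$. If $p<2$, then \eqref{Past1}, \eqref{Size} and $\kappa\alpha=2+\eps$ give
\[
|u(t_1,\X^x_{t_1})-v(x+B_{t_1})| \ \leq \ CQ\,\Xi\,r^{2+\eps}.
\]
If $p\geq2$, we use \eqref{Past2}, then \eqref{Mixed}, and the identity $\omega+\kappa=2+\eps$. For $0<\mu\leq1$ we obtain
\[
\big|u(t_1,\X^x_{t_1})-v(x+B_{t_1})-D_\gamma u(t_1,\xi_{t_1})g^x_{t_1}\big| \ \leq \ C\big(\mu M(t_1)+\mu^{1-\alpha}\big)\,\Xi^2r^{2+\eps}.
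\]
The linear form $D_\gamma u(t_1,\xi_{t_1})$ does not depend on $x$, so $x\mapsto\E[D_\gamma u(t_1,\xi_{t_1})g^x_{t_1}]$ is affine. Also, $M(t_1)\leq CN\tau^{\beta-2-\eps}$. In both cases we have found an affine function $P$ such that
\begin{equation}
\label{Approx}
\big|u(t,\gamma,x)-\E\,v(x+B_{t_1})-P(x)\big| \ \leq \ (C\mu N+C_\mu Q)\,e,\qquad|x-x_0|\leq r.
\end{equation}

\noindent\emph{Step 5. Absorption.} Let $V(x)=\E\,v(x+B_{t_1})$. By \textbf{(E)}, the covariance matrix $\Sigma$ of $B_{t_1}$ satisfies $\lambda r^2I\leq\Sigma\leq Cr^2I$. Gaussian integration by parts gives
\[
|D^3V(x)| \ \leq \ \E\big[|D^2v(x+B_{t_1})-D^2v(x)|\,|\Sigma^{-1}B_{t_1}|\big] \ \leq \ CM(t_1)\,r^{\eps-1}.
\]
Hence
\[
|\Delta^3_hV(x_0)| \ \leq \ C|h|^3r^{\eps-1}M(t_1) \ \leq \ CR^{\eps-1}N\,|h|^{2+\eps}\tau^{\beta-2-\eps}.
\]
Since $R\geq3$, we may use \eqref{Approx} at the points $x_0+jh$, $j=0,\ldots,3$, and $\Delta^3_hP=0$. Recalling \eqref{Large}, we get in all cases
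\[
|\Delta| \ \leq \ \big(CR^{\eps-1}N+C_R\,\mu N+C_{R,\mu}Q\big)\,|h|^{2+\eps}\tau^{\beta-2-\eps}.
\]
By \eqref{Zyg}, this yields
\[
N \ \leq \ CR^{\eps-1}N+C_R\,\mu N+C_{R,\mu}Q.
\]
We choose first $R$ large and then $\mu$ small, so that the first two terms add up to at most $N/2$. Since $N<\infty$, it follows that $N\leq CQ$. Inserting \eqref{QN} with $\nu$ small, we obtain $N\leq C$, and then $Q\leq C$. This is \eqref{MainEst}.

It remains to prove \eqref{Holder}. In the past variable it follows from \eqref{Past1} or \eqref{Past2}. In the present variable it follows from $|D^Vu|\leq C\tau^{\beta-1}$ when $|x-x'|\leq\tau$, and from \eqref{Rough} otherwise.
\ep

\vspace{3mm}

\noindent\textbf{Proof of Theorem \ref{T:Main}.}
Uniqueness is Proposition \ref{P:Uniq}. For existence we assume \eqref{alpha} and regularize the data.

Let $\Pi_n\colon E\to E$ replace $\gamma$ by its averages over the $2^n$ dyadic subintervals of $[-T,0]$, and leave $x$ unchanged. It is a contraction of finite rank, and $\Pi_n\to I$ uniformly on compact sets. Let $\rho_n$ be a probability measure with smooth density on the finite dimensional space $\Pi_nE\times\R\times\R^m$, supported in the ball of radius $1/n$. Define
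\[
F_n(t,\xi,y,z) \ := \ \int F(t,\Pi_n\xi+\xi',y+y',z+z')\,\rho_n(d\xi',dy',dz'),
\]
and define $b_n,\sigma_n,H_n$ in the same way. These data converge to $b,\sigma,F,H$ uniformly on compact sets, and they satisfy $\mathbf{(H_\alpha)}$ with the same constant $K$. Their derivatives of any order $\geq1$ with respect to $(\xi,y,z)$ are bounded, because the increments of the original data on unit balls are bounded. So they satisfy $\mathbf{(H_{2+\eps})}$ with a constant depending on $n$. Finally, $|\sigma_n(t,\xi)-\sigma(t,\Pi_n\xi)|\leq Cn^{-\beta}$, so \textbf{(E)} holds with $\lambda/2$ for large $n$.

Let $u_n$ be the corresponding strict solutions. They have linear growth and satisfy \eqref{MainEst} and \eqref{Holder}, uniformly in $n$. By the equation, $|\Dc u_n|\leq C(1+\|\xi\|)(T-t)^{\beta/2-1}$, and hence
\[
|u_n(t+h,S_h\xi)-u_n(t,\xi)| \ \leq \ C(1+\|\xi\|)h^{\beta/2},\qquad0\leq h\leq T-t.
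\]
With \eqref{Holder} and the continuity of $S$, this shows that $(u_n)$ is equicontinuous at every point of the separable space $[0,T]\times E$. By Ascoli's theorem, a subsequence converges uniformly on compact sets to a continuous function $\Uc$, with $\Uc(T,\cdot)=H$.

Apply \eqref{Int2} to $u_n-u_{n'}$, let $n,n'\to\infty$ along the subsequence, and then let $\rho\to0$. By \eqref{MainEst}, $D^Vu_n$ and $D^{VV}u_n$ converge uniformly on compact subsets of $[0,T[\,\times E$. Their limits are continuous and equal $D^V\Uc$ and $D^{VV}\Uc$, and \eqref{MainEst} holds for $\Uc$. We can now pass to the limit in the equation for $u_n$, integrated along the flat extension. For $t+h<T$ this gives
\[
\Uc(t+h,S_h\xi)-\Uc(t,\xi) \ = \ -\int_0^h\Big(b\cdot D^V\Uc+\tfrac12\tr(aD^{VV}\Uc)+F(\cdot,\cdot,\Uc,\sigma^\top D^V\Uc)\Big)(t+s,S_s\xi)\,ds.
\]
The integrand is continuous. Hence $\Dc\Uc$ exists and is continuous, and \eqref{Kolm} holds.
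\ep

\begin{Remark}
{\rm
(i) For $p<2$, the regularity of the data in the present variable was used only through $\varpi$, and any $\beta\in\,]0,1/2]$ works in the proof. So existence and uniqueness hold for data which are $\alpha$-H\"older in the past, with $\alpha_p<\alpha<1$, and H\"older with an arbitrary positive exponent in the present.\\
(ii) With $p=1$, the theorem covers functionals such as $f(t,x,\int_{-T}^0k(t,\theta,\gamma(\theta),x)\,d\theta)$, where $f$ and $k$ are continuous, and uniformly Lipschitz in their space variables (with $f$ bounded in the case of $b$ and $\sigma$). For $d=1$, examples are the Asian payoff $H=(\int_{-T}^0\gamma\,d\theta-1)^+$ and the volatility $\sigma=1+1\wedge\int_{-T}^0|\gamma(\theta)-x|\,d\theta$.
\ep
}
\end{Remark}

\subsection{Optimality of the exponent}
\label{S34}

\begin{Theorem}
\label{T:Sharp}
Let $1\leq p<\infty$, $d=m=1$, $b=0$, $\sigma=1$ and $F=0$. There is a bounded $H\in\Lip^{\alpha_p}(E)$ for which \eqref{Kolm} has no strict solution with polynomial growth. More precisely, the only candidate
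\[
\Uc(t,\xi) \ = \ \E\big[H(\X_T^{t,\xi})\big]
\]
has no second vertical derivative at $(t,0)$, for all $t$ in a dense subset of $[0,T]$.
\end{Theorem}
\textbf{Proof.}
That $\Uc$ is the only candidate follows from Proposition \ref{P:Uniq}. Recall that $\kappa=1+2/p$ and $\alpha_p=2/\kappa$. Fix $t_0\in\,]0,T[$. For $n\geq1$ let
\[
r_n=2^{-n}\sqrt{T-t_0},\qquad I_n=[t_0-T+r_n^2,\ t_0-T+2r_n^2],\qquad e_n(\gamma)=r_n^{-3}\int_{I_n}\gamma(\theta)\,d\theta.
\]
The intervals $I_n\subset[-T,0]$ are disjoint, and the linear form $e_n$ has norm $r_n^{-\kappa}$ on $L^p$. Define
\[
H^{t_0}(\gamma,x) \ := \ \sum_{n\geq1}\frac{r_n^2}{n}\cos\big(e_n(\gamma)\big).
\]
We check that $H^{t_0}\in\Lip^{\alpha_p}(E)$, with a constant independent of $t_0$. Let $\delta=\|\gamma-\gamma'\|_p$. In the first two cases below we split the sum at $r_n=\delta^{1/\kappa}$.
\begin{itemize}
\item If $p<2$, then $\kappa>2$. The increment of $H^{t_0}$ is at most $\sum_nr_n^2\min(2,r_n^{-\kappa}\delta)\leq C\delta^{2/\kappa}$.
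\item If $p>2$, then $1<\kappa<2$. The series of derivatives converges normally, since $\sum_nr_n^{2-\kappa}\leq C$. The increment of $DH^{t_0}$ is at most $\sum_nr_n^{2-\kappa}\min(2,r_n^{-\kappa}\delta)\leq C\delta^{2/\kappa-1}$.
\item If $p=2$, then $\kappa=2$ and the forms $r_n^2e_n$ are orthonormal. By the Cauchy--Schwarz and Bessel inequalities, the increment of $H^{t_0}$ is at most $(\sum_nn^{-2})^{1/2}\delta$.
\end{itemize}
Let $(t_j)_{j\geq1}$ be dense in $]0,T[$, and set $H=\sum_j2^{-j}H^{t_j}$. Then $H$ is bounded and belongs to $\Lip^{\alpha_p}(E)$.

Start the process from $(0,x)\in E$ at time $t$. Each linear form appearing in $H$, evaluated on the past of $\X_T$, is equal to $cx+\mathcal N$, where $c\in\R$ and $\mathcal N$ is a centered Gaussian variable of some variance $v\geq0$. Its cosine has expectation $e^{-v/2}\cos(cx)$. Therefore $\Uc(t,0,\cdot)$ is even, and every term gives a nonnegative contribution to $\Uc(t,0,0)-\Uc(t,0,x)$.

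Take $t=t_j$ and keep only the terms of $H^{t_j}$. For them $c=1/r_n$ and, by Brownian scaling, $v=\mathrm{Var}(\int_1^2W_s\,ds)=4/3$. By Fatou's lemma,
\[
\liminf_{x\to0}\frac{\Uc(t_j,0,0)-\Uc(t_j,0,x)}{x^2} \ \geq \ 2^{-j}e^{-2/3}\sum_{n\geq1}\frac1n\,\lim_{x\to0}\frac{1-\cos(x/r_n)}{(x/r_n)^2} \ = \ +\infty.
\]
So the even function $\Uc(t_j,0,\cdot)$ is not twice differentiable at $0$.
\ep

\begin{Remark}
{\rm
(i) The example extends to any dimension, by letting $H$ depend on one coordinate only.\\
(ii) The example involves only paths which vanish on $[-T,0[$ and jump at $0$, so it does not depend on our choice of state space. In particular there is no strict solution with polynomial growth in the sense of \cite{CR}. By Theorem 3.4 there, such a solution would equal $\Uc$ on continuous paths. Its continuous extension to the space $\mathscr C([-T,0])$ of \cite{CR} would again be $\Uc$, since convergence in that space implies convergence in $E$.\\
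(iii) For the supremum norm no exponent is sufficient. The linear functional $H(\eta)=\eta(-T/2)$ gives a vertical derivative which jumps at $t=T/2$, see Remark 3.6 in \cite{RTZ}.
\ep
}
\end{Remark}

\subsection{Comparison with the cylindrical case}
\label{S35}

Let $d=m=1$. In \cite{CR} the equation is written on continuous paths, with $\partial_t+D^H$ in place of $\Dc$, where
\[
D^H\Uc(t,\eta) \ := \ \lim_{h\to0^+}\frac{\Uc(t,\eta,\eta(0))-\Uc(t,\eta(\cdot-h),\eta(0))}{h}.
\]
In the cases below $\Uc(t,\gamma,x)$ depends on $\gamma$ only through its restriction to $[-t,0]$. So, for $t<T$, the way $\eta$ is extended to the left of $-T$ is irrelevant.

Given $\varphi\in C^2([0,T];\R^n)$, the cylindrical variables of \cite{CR} are, after integration by parts,
\[
\ell(t,\gamma,x) \ := \ x\varphi(t)-\int_{-t}^0\gamma(\theta)\dot\varphi(\theta+t)\,d\theta.
\]

\begin{Proposition}
\label{P:Cyl}
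Let $b=\bar b(t,\ell(t,\xi))$, $\sigma=\bar\sigma(t,\ell(t,\xi))$, $F=\bar F(t,\ell(t,\xi),y,z)$ and $H=\bar H(\ell(T,\xi))$, where $\bar b,\bar\sigma,\bar F,\bar H$ are continuous and satisfy $\mathbf{(H_\alpha)}$ with $\R^n$ in place of $E$. Assume that $\alpha>1$ and $\inf|\bar\sigma|>0$, or that $\alpha>2$. Then \eqref{Kolm} has a strict solution $\Uc$. The derivatives $\partial_t\Uc$ and $D^H\Uc$ exist and are continuous on $[0,T[\,\times C([-T,0])$, and there
\[
\partial_t\Uc+D^H\Uc \ = \ \Dc\Uc.
\]
\end{Proposition}
\textbf{Proof.}
Take $p=1$. The map $\ell$ is continuous, and $\ell(t,\cdot)$ is a bounded linear map on $E$, uniformly in $t$. So $\mathbf{(H_\alpha)}$ holds, and $\Uc$ exists by Theorem \ref{T:Main} or Theorem \ref{T:Degenerate}. Integration by parts gives
\[
\ell(s,\X_s) \ = \ \ell(t,\xi)+\int_t^s\varphi(r)\,dX_r,\qquad\text{and in particular}\qquad\ell(t+h,S_h\xi) \ = \ \ell(t,\xi).
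\]
By Proposition \ref{P:Uniq}, $\Uc(t,\xi)=\Psi(t,\ell(t,\xi))$, where $\Psi$ is the value function of the forward-backward system on $\R^n$ with data $\varphi\bar b,\varphi\bar\sigma,\bar F,\bar H$. Steps 1 and 2 of the proof of Theorem \ref{T:Degenerate} apply to this system, with $S_h$ replaced by the identity. Hence $\Psi$ is continuous and $\Psi(t,\cdot)\in\Lip^{\alpha\wedge2}(\R^n)$ uniformly in $t$. It follows that its spatial gradient $\nabla\Psi$ is jointly continuous.

For a continuous path $\eta$, a change of variables in the integral shows that $\partial_t\ell=J$ and $D^H\ell=-J$, where
\[
J(t,\eta) \ := \ \eta(0)\dot\varphi(t)-\eta(-t)\dot\varphi(0)-\int_{-t}^0\eta(\theta)\ddot\varphi(\theta+t)\,d\theta.
\]
Thus $D^H\Uc=-\nabla\Psi\cdot J$. Moreover, since $\Uc(t+h,S_h\eta)=\Psi(t+h,\ell(t,\eta))$,
\[
\Uc(t+h,\eta)-\Uc(t,\eta) \ = \ \big[\Psi(t+h,\ell(t+h,\eta))-\Psi(t+h,\ell(t,\eta))\big]+\big[\Uc(t+h,S_h\eta)-\Uc(t,\eta)\big].
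\]
So the right derivative of $\Uc(\cdot,\eta)$ is $\nabla\Psi\cdot J+\Dc\Uc$. It is continuous, hence it equals $\partial_t\Uc$.
\ep

\begin{Remark}
\label{R:Split}
{\rm
For general data the operator $\Dc$ cannot be split, even for the heat equation. Let $\psi$ be continuous, with unbounded variation on every interval, and let $H(\gamma,x)=\sin(\int_{-T}^0\psi\gamma\,d\theta)$. Then $H\in\Lip^\alpha(E)$ for all $\alpha$ and $p$. The strict solution is
\[
\Uc(t,\gamma,x) \ = \ c_1(t)\sin\Big(\int_{-t}^0\psi(\theta+t-T)\gamma(\theta)\,d\theta+c_2(t)x\Big),\qquad c_1(t)>0.
\]
Fix $t\in\,]0,T[$ and a compact interval $I\subset\,]-t,0[$, and suppose that $D^H\Uc(t,\eta)$ exists for every continuous $\eta$ supported in $I$. Then, first for small $\eta$ and by scaling for all such $\eta$, the quantity
\[
\frac1h\int_I\big(\psi(\theta+t-T+h)-\psi(\theta+t-T)\big)\eta(\theta)\,d\theta
\]
converges as $h\to0^+$. By the Banach--Steinhaus theorem, the difference quotients of $\psi(\cdot+t-T)$ are bounded in $L^1(I)$ along $h=1/k$, $k$ large. So $\psi$ has bounded variation on some interval, a contradiction.
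\ep
}
\end{Remark}

\end{document}
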